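\documentclass[oneside,10pt]{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,width=160mm,top=27mm,bottom=27mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vare}{\varepsilon}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\dG}{\mathrm{d}\Gamma}

\begin{document}

\title[Fermions with a point-interacting impurity]
{The exact ground state energy of $N$ fermions and a point-interacting impurity in two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ identical fermions that interact with one further particle through a zero-range force. Moser and Seiringer in three dimensions, and Griesemer and Linden in two, bounded the energy of this system from below uniformly in $N$ for certain mass ratios. We determine the energy exactly. If the mass of the extra particle is at least $4/5$ of the fermion mass in three dimensions, or at least the fermion mass in two, then for every $N$ the ground state energy equals the two-body energy $-E_B$. In particular, at equal masses no $(N+1)$-body cluster lies below the dimer. The proof rests on a sharp Gaussian trace inequality for fermions, which a polar decomposition in Fock space reduces to a one-particle estimate. For $N+M$ fermions of equal mass we also prove the lower bounds $-2NME_B/(N+M)$ in three dimensions and $-\sqrt{NM}\,E_B$ in two.
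\end{abstract}

\maketitle

\section{Introduction}
We study the formal Hamiltonian
\begin{align}\label{formal}
-\sum_{i=1}^N\Delta_{x_i}-\frac1m\sum_{j=1}^M\Delta_{y_j}-\gamma\sum_{i=1}^N\sum_{j=1}^M\delta(x_i-y_j),\qquad x_i,y_j\in\R^d,\quad d\in\{2,3\},
\end{align}
on functions that are antisymmetric in the $x_i$ and in the $y_j$ separately. This is the standard model for a two-component Fermi gas near a broad Feshbach resonance, and $m>0$ is the ratio of the two masses. The case $M=1$, in which a single impurity moves among $N$ fermions, is known as the \textit{Fermi polaron}. We refer to \cite{Castin} for the physical background and a survey of open questions.

In dimensions two and three the coupling $\gamma$ has to be renormalized. This leads to the Skornyakov--Ter-Martirosyan quadratic form constructed in \cite{DFT,FT}, which we recall in Section \ref{sec notation}. We parametrize the interaction by the binding energy $E_B>0$ of the two-body bound state, the \textit{dimer}; for $d=3$ this means that the scattering length is positive. The ground state energy is denoted by $E(N,M)$. Placing dimers and unpaired particles far from each other gives
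\begin{align}\label{separation}
E(N,M)\leq-\min\{N,M\}\,E_B .
\end{align}
The basic question is whether a larger cluster can do better.

The answer depends on the mass ratio. An impurity hopping between two fermions mediates an attraction in odd partial waves, and the attraction grows as the impurity gets lighter. Numerically, a trimer appears below the dimer at $1/m\approx8.17$ for $d=3$ \cite{KM} and at $1/m\approx3.33$ for $d=2$ \cite{PP}. For $d=3$ it is followed by a tetramer and a pentamer \cite{BP}, and beyond $1/m\approx13.6$ the energy is unbounded from below \cite{CDFMT}. At equal masses one expects equality in \eqref{separation}. In one dimension the equal-mass impurity problem is solvable by the Bethe ansatz \cite{McGuire}, but no such solution is available for $d\ge2$.

For $d=3$ and $(N,M)=(2,1)$, Becker, Michelangeli and Ottolini \cite{BMO} excluded eigenvalues below the dimer in a range of masses containing $m=1$. For general $N$ the literature has concentrated on \textit{stability}, that is, on lower bounds for the energy. The condition on $m$ found in \cite{CDFMT} depends on $N$. Moser and Seiringer \cite{MS1} removed this dependence: for $d=3$ and $m\geq0.36$ they bounded $E(N,1)$ from below by a constant independent of $N$, which becomes sharp in the limit $m\to\infty$. Griesemer and Linden \cite{GL} obtained an $N$-independent bound for $d=2$ and $m>1.225$. The $2+2$ system was shown to be stable for a window of masses in \cite{MS2}. Very recently, Goto \cite{Goto} used Lieb's spin reflection positivity \cite{Lieb} to treat arbitrary particle numbers at $m=1$, proving that $E(N,M)\geq-C(N+M)$ and that equality holds in \eqref{separation} when $N=M$. To our knowledge, equality in \eqref{separation} for the polaron with arbitrary $N$ was not known for any finite $m$.

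Our main result settles this problem in a range of masses that includes $m=1$.

\begin{theorem}[Exact energy of the $N+1$ system]\label{thm polaron}
Suppose that
\begin{align}\label{range}
d=3\ \text{ and }\ m\geq\tfrac45,\qquad\text{or}\qquad d=2\ \text{ and }\ m\geq1 .
\end{align}
Then $E(N,1)=-E_B$ for all $N\geq1$ and all $E_B>0$.
\end{theorem}

\begin{remark}
By the results recalled above, some lower bound on $m$ is needed, but we do not expect the numbers in \eqref{range} to be optimal. For $d=2$ our range is larger than that of \cite{GL}. For $d=3$ it is smaller than the stability range of \cite{MS1}, and the new information is the exact value of the energy.
\end{remark}

We deduce Theorem \ref{thm polaron} from an inequality that involves neither $E_B$ nor a renormalization. Let $H_0$ be the kinetic energy in \eqref{formal}. Let $B$ be the restriction of a wave function to the contact set, normalized so that formally $B^*B=\sum_{i,j}\delta(x_i-y_j)$. Set
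\begin{align}\label{def rho}
\alpha:=\frac1m,\qquad\rho_t:=\big(4\pi(1+\alpha)t\big)^{-d/2}.
\end{align}

\begin{proposition}[Sharp Gaussian trace inequality]\label{prop gauss}
Let $M=1$ and assume \eqref{range}. Then for all $N\geq1$ and $t>0$,
\begin{align}\label{gauss}
\big\|e^{-tH_0/2}B^*\xi\big\|^2\leq\rho_t\|\xi\|^2 .
\end{align}
\end{proposition}

The constant $\rho_t$ is already optimal for $N=1$, so the proposition says that further fermions do not increase it. The left side of \eqref{gauss} is the sum of a direct term and an exchange term, and we estimate the two together. Combined, they form a product $a(g)a^*(f)$ of one annihilation and one creation operator, and the modulus of this product can be computed explicitly. It consists of an attractive one-body term and a projection that expresses Pauli blocking. After averaging over the displacement of the impurity, we can dominate the result by the second quantization of a single one-particle operator. The number $N$ then disappears from the problem. The Pauli projection is indispensable for $d=2$, where an arbitrarily weak attraction would otherwise bind.

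For several impurities we have the following bounds.

\begin{theorem}[Lower bounds for the $N+M$ system]\label{thm mixture}
Let $m=1$ and $N,M\geq1$. Then
\begin{align*}
E(N,M)\geq
\begin{cases}
-\dfrac{2NM}{N+M}\,E_B,&\text{if $d=3$},\\[8pt]
-\sqrt{NM}\,E_B,&\text{if $d=2$}.
\end{cases}
\end{align*}
\end{theorem}

The two species are given different chemical potentials in the proof. We find a curve of such pairs along which the grand canonical energy is non-negative, and we then optimize along the curve at fixed $N$ and $M$.

\begin{remark}
The case $N=M$ recovers the identity of Goto \cite{Goto}, and our proof also builds on Lieb's idea of treating the wave function as a matrix. The point of Theorem \ref{thm mixture} is the case $N\neq M$. For $d=3$ it shows that \eqref{separation} is correct up to a factor smaller than two, however large the imbalance. We do not know whether equality holds in \eqref{separation} when $N\neq M$ and $\min\{N,M\}\geq2$.
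\end{remark}

Section \ref{sec notation} fixes the notation and defines the model. Proposition \ref{prop gauss} is proved in Section \ref{sec gauss}, and Theorem \ref{thm polaron} is derived from it in Section \ref{sec polaron}. Section \ref{sec mixture}, which is independent of these two sections, contains the proof of Theorem \ref{thm mixture}.

\subsection{Notation and definitions}\label{sec notation}
Let $\fh:=L^2(\R^d)$ and $\mH_{N,M}:=\bigwedge^N\fh\otimes\bigwedge^M\fh$. We write $a^*(f),a(f)$ for the creation and annihilation operators of the first species and $b^*(f),b(f)$ for those of the second. They obey the canonical anticommutation relations within each species, and $\|a(f)\|\leq\|f\|$. For an operator $A$ on $\fh$, the operators $\Gamma(A)$ and $\dG(A)$ act on $\bigwedge^n\fh$ as $A^{\otimes n}$ and $\sum_{i=1}^nA_i$. The Fourier transform is unitary, and
\[
p_t(x):=(4\pi t)^{-d/2}e^{-|x|^2/(4t)}
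\]
is the kernel of $e^{t\Delta}$. On every $\mH_{N,M}$ we put $H_0:=\dG(-\Delta)\otimes1+1\otimes\dG(-\alpha\Delta)$.

A \textit{charge} is an element $\xi\in L^2(\R^d;\mH_{N-1,M-1})$. We call it \textit{regular} if it is a Schwartz function of all its variables. The distribution $B^*\xi=\int a^*(\delta_x)b^*(\delta_x)\xi(x)\,dx$ satisfies
\begin{align}\label{def B}
e^{-tH_0/2}B^*\xi=\int_{\R^d}a^*\big(p_{t/2}(\cdot-x)\big)\,b^*\big(p_{\alpha t/2}(\cdot-x)\big)\,e^{-tH_0/2}\xi(x)\,dx .
\end{align}
For $\lambda>0$ and regular $\xi$ we define
\begin{align}\label{def Phi}
\Phi_\lambda(\xi):=\lim_{\vare\to0}\int_\vare^\infty\Big(\rho_te^{-tE_B}\|\xi\|^2-e^{-t\lambda}\big\|e^{-tH_0/2}B^*\xi\big\|^2\Big)\,dt .
\end{align}
Carrying out the $t$-integration gives the usual form on charges of \cite{DFT,FT,MS1}, up to the normalization of $\xi$; see \cite{DR,GL} for formulations in second quantization. For $M=1$ the result is
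\begin{align}\label{Phi explicit}
\begin{split}
\Phi_\lambda(\xi)={}&\int\Big[\ell\Big(\tfrac{\alpha}{1+\alpha}|P|^2+\sum_{i=2}^N|k_i|^2+\lambda\Big)-\ell(E_B)\Big]\,|\hat\xi(P,k_2,\dots,k_N)|^2\,dP\,dk_2\cdots dk_N\\
&+\frac{N-1}{(2\pi)^d}\int\frac{\overline{\hat\xi(k_0+k_1,k_2,k_3,\dots)}\;\hat\xi(k_0+k_2,k_1,k_3,\dots)}{\alpha|k_0|^2+\sum_{i=1}^N|k_i|^2+\lambda}\,dk_0\cdots dk_N,
\end{split}
\end{align}
where
\[
\ell(E):=\frac{\sqrt E}{4\pi(1+\alpha)^{3/2}}\quad(d=3),\qquad\ell(E):=\frac{\log E}{4\pi(1+\alpha)}\quad(d=2).
\]

We use the following standard facts from \cite{DFT,FT}; see also \cite{MS1,MS2}. Let $X$ be the space of charges in $H^{1/2}$ if $d=3$, and the space of charges with $\int\log(2+|k|^2)|\hat\xi(k)|^2dk<\infty$ if $d=2$. Regular charges are dense in $X$, and $\Phi_\lambda$ extends continuously to $X$. The quadratic form of \eqref{formal} is defined on the functions
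\[
\psi=\varphi+(H_0+\lambda)^{-1}B^*\xi,\qquad\varphi\in H^1\cap\mH_{N,M},\quad\xi\in X,
\]
by
\begin{align}\label{def F}
F(\psi):=\big\|(H_0+\lambda)^{1/2}\varphi\big\|^2-\lambda\|\psi\|^2+\Phi_\lambda(\xi).
\end{align}
The decomposition of $\psi$ is unique, and neither the domain nor the value of $F$ depends on $\lambda>0$. Finally,
\[
E(N,M):=\inf\{F(\psi):\|\psi\|=1\}.
\]
It follows at once from \eqref{def F} that
\begin{align}\label{criterion}
\Phi_\lambda(\xi)\geq0\ \text{ for all regular $\xi$}\quad\Longrightarrow\quad E(N,M)\geq-\lambda .
\end{align}

\section{The Gaussian trace inequality: Proof of Proposition \ref{prop gauss}}\label{sec gauss}
By dilation it is enough to consider $t=1$. For $z\in\R^d$ let $g_z$ be the function $p_{1/2}(\cdot-z)$ normalized in $L^2$. Then
\[
\hat g_z(k)=\pi^{-d/4}e^{-|k|^2/2}e^{-ik\cdot z},\qquad\la g_0,g_z\ra=c,
\]
where here and below
\[
s:=|z|^2/4,\qquad c:=e^{-s}.
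\]
We write $\Ex$ for the expectation with respect to $p_\alpha(z)\,dz$. The variable $s$ has a Gamma distribution with shape $d/2$ and scale $\alpha$, so that
\begin{align}\label{laplace}
\Ex\,e^{-rs}=(1+\alpha r)^{-d/2}\quad(r\geq0),\qquad\text{and in particular}\qquad p_1(0)\,\Ex\,c=\rho_1 .
\end{align}
We introduce two operators on $\fh$:
\begin{align}\label{def Y}
\Pi:=1-|g_0\ra\la g_0|,\qquad Y:=\frac{1}{\Ex\,c}\;\Ex\bigg[\frac{|\Pi g_z\ra\la\Pi g_z|}{1+c}\bigg].
\end{align}

\subsection{Reduction to one particle}
We start with an algebraic observation.

\begin{lemma}[Polar decomposition]\label{lem polar}
Let $f,g\in\fh$ be unit vectors with $\la f,g\ra=c\in(0,1)$, and set
\[
R(f,g):=a(f)a^*(f)\Big(c+\frac{a^*(g-cf)\,a(g-cf)}{1+c}\Big).
\]
Then for all $\Psi,\Psi'\in\bigwedge^n\fh$,
\[
\big|\la a^*(g)\Psi',a^*(f)\Psi\ra\big|\leq\tfrac12\la\Psi,R(f,g)\Psi\ra+\tfrac12\la\Psi',R(g,f)\Psi'\ra .
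\]
\end{lemma}

\begin{proof}
Write $g=cf+\sqrt{1-c^2}\,e$ with a unit vector $e\perp f$. The operators $n_f=a^*(f)a(f)$ and $n_e=a^*(e)a(e)$ are commuting projections. Let $T:=a(g)a^*(f)$. When we expand $a^*(g)a(g)$ in $T^*T=a(f)a^*(g)a(g)a^*(f)$, the mixed terms vanish because $a(f)^2=a^*(f)^2=0$. Therefore
\[
T^*T=(1-n_f)\big(c^2+(1-c^2)n_e\big),\qquad|T|=(1-n_f)\big(c+(1-c)n_e\big)=R(f,g).
\]
Exchanging $f$ and $g$ gives $|T^*|=R(g,f)$. The lemma now follows from the mixed Schwarz inequality $|\la\Psi',T\Psi\ra|^2\leq\la\Psi,|T|\Psi\ra\la\Psi',|T^*|\Psi'\ra$.
\end{proof}

\begin{lemma}[Elimination of the particle number]\label{lem reduction}
Let $M=1$, and suppose that
\begin{align}\label{one body}
e^{\Delta/2}(\Pi+Y)e^{\Delta/2}\leq1\quad\text{on $\fh$}.
\end{align}
Then \eqref{gauss} holds with $t=1$ for every $N$.
\end{lemma}

\begin{proof}
Let $\xi$ be regular and put $\zeta(x):=\Gamma(e^{\Delta/2})\xi(x)\in\bigwedge^{N-1}\fh$. Since $\|p_{1/2}\|^2=p_1(0)$ and $p_{\alpha/2}*p_{\alpha/2}=p_\alpha$, formula \eqref{def B} gives
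\[
\big\|e^{-H_0/2}B^*\xi\big\|^2=p_1(0)\iint p_\alpha(x-x')\,\big\la a^*(g_{x'})\zeta(x'),a^*(g_x)\zeta(x)\big\ra\,dx\,dx' .
\]
By Lemma \ref{lem polar} and the symmetry between $x$ and $x'$, this is at most
\[
p_1(0)\int\big\la\zeta(x),\Ex\big[R(g_x,g_{x+z})\big]\zeta(x)\big\ra\,dx .
\]
Let $\Pi_x$ and $Y_x$ be the translates of $\Pi$ and $Y$ by $x$. We have $a(g_x)a^*(g_x)=\Gamma(\Pi_x)$ and $g_{x+z}-cg_x=\Pi_xg_{x+z}$. Together with \eqref{laplace}, this yields
\[
p_1(0)\,\Ex\big[R(g_x,g_{x+z})\big]=\rho_1\,\Gamma(\Pi_x)\big(1+\dG(Y_x)\big).
\]
The operator $Y_x=\Pi_xY_x\Pi_x$ is non-negative and of trace class. We diagonalize it on the range of $\Pi_x$ and use $1+\sum y_i\leq\prod(1+y_i)$ for $y_i\geq0$ to obtain
\[
\Gamma(\Pi_x)\big(1+\dG(Y_x)\big)\leq\Gamma(\Pi_x+Y_x).
\]
Consequently
\[
\big\|e^{-H_0/2}B^*\xi\big\|^2\leq\rho_1\int\big\la\xi(x),\Gamma\big(e^{\Delta/2}(\Pi_x+Y_x)e^{\Delta/2}\big)\xi(x)\big\ra\,dx .
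\]
By \eqref{one body} and translation invariance, the argument of $\Gamma$ is a non-negative contraction. Hence the right side is at most $\rho_1\|\xi\|^2$. The inequality extends to all charges by density.
\end{proof}

\subsection{The one-particle inequality}
On substituting $\eta=e^{\Delta/2}\chi$ with $\chi\in\fh$, condition \eqref{one body} becomes
\begin{align}\label{one body 2}
\Ex\bigg[\frac{|\la\Pi g_z,\eta\ra|^2}{1+c}\bigg]\leq q(\eta)\,\Ex\,c,\qquad q(\eta):=\int\big(e^{|k|^2}-1\big)|\hat\eta(k)|^2dk+|\la g_0,\eta\ra|^2 .
\end{align}
All operators in \eqref{one body} commute with rotations. We may therefore assume that
\[
\hat\eta(k)=u(|k|)\,\mathcal Y(k/|k|),
\]
where $\mathcal Y$ is a spherical harmonic of degree $l$ whose squared modulus has average one.

Let $j_l$ be the Bessel function $J_l$ if $d=2$ and the spherical Bessel function of order $l$ if $d=3$. The average of $e^{ir\omega\cdot\omega'}\mathcal Y(\omega')$ over unit vectors $\omega'$ equals $i^lj_l(r)\mathcal Y(\omega)$. By Parseval's identity on the sphere, the numbers $j_l(r)^2$ add up to one when each is counted with the multiplicity of the degree $l$. This multiplicity is at least $d$ for $l\geq1$, so
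\begin{align}\label{bessel}
j_l^2\leq\frac{1-j_0^2}{d}\qquad(l\geq1).
\end{align}
The Cauchy--Schwarz inequality will produce the measure
\[
d\nu(k):=\frac{\hat g_0(k)^2}{e^{|k|^2}-1}\,dk=\sum_{n\geq2}\pi^{-d/2}e^{-n|k|^2}dk .
\]
In what follows $j_l$ stands for $j_l(|k||z|)$. We write $\la\,\cdot\,\ra_{\mathrm{av}}$ for the average over two independent uniformly distributed unit vectors $\omega,\omega'$, and we set $v:=|\omega+\omega'|^2=2+2\omega\cdot\omega'$. Since $j_0$ is an average of plane waves,
\begin{align}\label{gaussian integrals}
\pi^{-d/2}\int e^{-n|k|^2}j_0\,dk=n^{-d/2}e^{-s/n},\qquad
\pi^{-d/2}\int e^{-n|k|^2}j_0^2\,dk=n^{-d/2}\big\la e^{-sv/n}\big\ra_{\mathrm{av}} .
\end{align}
Note that \eqref{range} means $\alpha\leq5/4$ for $d=3$ and $\alpha\leq1$ for $d=2$.

\begin{lemma}[Non-radial functions]\label{lem nonradial}
Assume \eqref{range}. Then \eqref{one body 2} holds for $l\geq1$.
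\end{lemma}

\begin{proof}
Here $\Pi\eta=\eta$. The average of $|\la g_z,\eta\ra|^2$ over the direction of $z$ equals
\[
\Big|\int\hat g_0\,j_l\,u\,dk\Big|^2\leq q(\eta)\int j_l^2\,d\nu .
\]
Jensen's inequality gives $\la e^{-sv/n}\ra_{\mathrm{av}}\geq e^{-2s/n}$. By \eqref{bessel}, \eqref{gaussian integrals} and \eqref{laplace},
\[
\Ex\int j_l^2\,d\nu\leq\frac1d\sum_{n\geq2}n^{-d/2}\,\Ex\big(1-e^{-2s/n}\big)=\frac1d\sum_{n\geq2}\big(n^{-d/2}-(n+2\alpha)^{-d/2}\big).
\]
For $d=2$ and $\alpha\leq1$ the right side is at most $\frac12(\frac12+\frac13)<\frac12\leq\Ex\,c$. For $d=3$ and $\alpha\leq\frac54$ it is at most $\frac13(2^{-3/2}+3^{-3/2}+4^{-3/2})<0.23<\frac8{27}\leq\Ex\,c$. Since $1+c\geq1$, the claim follows.
\end{proof}

For radial functions we need the term $|\la g_0,\eta\ra|^2$ in $q$, which comes from the Pauli projection. For $\theta\in[0,\frac12]$ define
\begin{align}\label{def h}
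h(s):=\int\big(j_0-e^{-\theta s}\big)^2d\nu+\big(e^{-\theta s}-c\big)^2,\qquad
\Lambda(\alpha):=\frac1{\Ex\,c}\,\Ex\bigg[\frac{h(s)}{1+c}\bigg].
\end{align}
We choose $\theta=\frac25$ for $d=3$. For $d=2$ we choose $\theta=0$, as we must because $\nu$ has infinite mass near the origin.

\begin{lemma}[Radial functions]\label{lem radial}
If $\Lambda(\alpha)\leq1$, then \eqref{one body 2} holds for $l=0$. Moreover, $\Lambda$ is a non-decreasing function of $\alpha$.
\end{lemma}

\begin{proof}
For radial $\eta$,
\[
\la\Pi g_z,\eta\ra=\int\hat g_0\,\big(j_0-e^{-\theta s}\big)\,\hat\eta\,dk+\big(e^{-\theta s}-c\big)\la g_0,\eta\ra .
\]
The Cauchy--Schwarz inequality gives $|\la\Pi g_z,\eta\ra|^2\leq h(s)q(\eta)$, which proves the first assertion.

By \eqref{gaussian integrals},
\begin{align*}
e^sh(s)={}&\sum_{n\geq2}n^{-d/2}\Big[e^{(1-\frac2n)s}\Big(\big\la\cosh(2s\,\omega\cdot\omega'/n)\big\ra_{\mathrm{av}}-1\Big)+\big(e^{(\frac12-\frac1n)s}-e^{(\frac12-\theta)s}\big)^2\Big]\\
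&+\big(e^{(\frac12-\theta)s}-e^{-s/2}\big)^2 .
\end{align*}
Since $n\geq2$ and $\theta\leq\frac12$, every term is non-negative and non-decreasing in $s\geq0$. Hence $e^sh(s)/(1+e^{-s})$ is non-decreasing. The number $\Lambda(\alpha)$ is the expectation of this function under the probability measure proportional to $c\,p_\alpha(z)\,dz$. Under that measure $s$ has a Gamma distribution with shape $d/2$ and scale $\alpha/(1+\alpha)$. The scale increases with $\alpha$, and the second assertion follows.
\end{proof}

It remains to estimate $\Lambda$ at the two endpoints.

\begin{lemma}[The constant for $d=3$]\label{lem d3}
For $d=3$ we have $\Lambda(5/4)<1$.
\end{lemma}

\begin{proof}
Here $\Ex\,c=8/27$, so it suffices to show that $\Ex\,h<8/27$. We expand the squares in \eqref{def h} and use \eqref{laplace} and \eqref{gaussian integrals}, noting that $\alpha\theta=\frac12$. The variable $v$ is uniformly distributed on $[0,4]$, and therefore
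\[
\Ex\int j_0^2\,d\nu=\sum_{n\geq2}\big\la(n+\tfrac54v)^{-3/2}\big\ra_{\mathrm{av}}=\frac25\sum_{n\geq2}\big(n^{-1/2}-(n+5)^{-1/2}\big)=\frac25\sum_{n=2}^6n^{-1/2}<1.056 .
\]
A non-negative convex function $f$ that decreases to zero satisfies $\sum_{n\geq2}f(n)\geq\frac12f(2)+\int_2^\infty f$. Thus
\[
2\,\Ex\Big[e^{-\theta s}\int j_0\,d\nu\Big]=2\sum_{n\geq2}\big(\tfrac32n+\tfrac54\big)^{-3/2}\geq\big(\tfrac{17}4\big)^{-3/2}+\tfrac83\big(\tfrac{17}4\big)^{-1/2}>1.407 .
\]
The total mass of $\nu$ is $\zeta(3/2)-1$, and $\zeta(3/2)<2.613$. The remaining terms of $\Ex\,h$ are
\[
\zeta(3/2)\,\Ex\,e^{-2\theta s}-2\,\Ex\,e^{-(1+\theta)s}+\Ex\,e^{-2s}
=\frac{\zeta(3/2)}{2^{3/2}}-2\big(\tfrac{11}4\big)^{-3/2}+\big(\tfrac72\big)^{-3/2}<0.924-0.438+0.153 .
\]
Altogether $\Ex\,h<0.288<8/27$.
\end{proof}

\begin{lemma}[The constant for $d=2$]\label{lem d2}
For $d=2$ we have $\Lambda(1)<1$.
\end{lemma}

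\begin{proof}
Now $c$ is uniformly distributed on $(0,1)$ and $\Ex\,c=\frac12$. Write $h=(1-c)^2+h_1$ with $h_1:=\int(1-j_0)^2d\nu$. First,
\begin{align}\label{d2 first}
\Ex\bigg[\frac{(1-c)^2}{1+c}\bigg]=4\log2-\frac52<0.2726 .
\end{align}
Next, $\la(r+v)^{-1}\ra_{\mathrm{av}}=(r(r+4))^{-1/2}$ for $r>0$. Hence \eqref{gaussian integrals} and \eqref{laplace} give, for every integer $i\geq1$,
\[
\Ex\big[c^{\,i-1}h_1\big]=\sum_{n\geq2}\phi(in),\qquad\phi(r):=\frac1r-\frac2{r+1}+\frac1{\sqrt{r(r+4)}} .
\]
The function $\phi$ is the Laplace transform of $\tau\mapsto1-2e^{-\tau}+\la e^{-\tau v}\ra_{\mathrm{av}}\geq(1-e^{-\tau})^2$. In particular it is positive and decreasing. The identity
\[
(1+c)\big(1-\tfrac89c+\tfrac49c^2\big)=1+\tfrac19c(2c-1)^2
\]
shows that $(1+c)^{-1}\leq1-\frac89c+\frac49c^2$. It follows that
\begin{align}\label{d2 second}
\Ex\bigg[\frac{h_1}{1+c}\bigg]\leq\sum_{n\geq2}\phi(n)-\frac49\sum_{n\geq2}\big(2\phi(2n)-\phi(3n)\big).
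\end{align}

To estimate the first sum we use $\sum_{n\geq2}\big(\frac1n-\frac2{n+1}+\frac1{n+2}\big)=\frac16$, together with
\[
\frac1{\sqrt{j^2-4}}-\frac1j\leq\frac2{j(j^2-4)}=\frac12\Big(\frac1{(j-2)j}-\frac1{j(j+2)}\Big)
\]
for $j=n+2\geq6$. This gives
\[
\sum_{n\geq2}\phi(n)\leq\frac16+\Big(\frac1{\sqrt{12}}-\frac14\Big)+\Big(\frac1{\sqrt{21}}-\frac15\Big)+\frac12\Big(\frac1{24}+\frac1{35}\Big)<0.2587 .
\]
All terms of the second sum in \eqref{d2 second} are positive. Those with $n=2,\dots,6$ exceed
\[
0.0434,\qquad0.0165,\qquad0.0080,\qquad0.0044,\qquad0.0027,
\]
respectively, so the sum exceeds $0.075$. Combining this with \eqref{d2 first}, we obtain
\[
\Ex\bigg[\frac{h}{1+c}\bigg]<0.2726+0.2587-0.0333=0.498<\frac12 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop gauss}]
Lemmas \ref{lem radial}, \ref{lem d3} and \ref{lem d2} prove \eqref{one body 2} for $l=0$ throughout the range \eqref{range}, and Lemma \ref{lem nonradial} covers $l\geq1$. Thus \eqref{one body} holds. Lemma \ref{lem reduction} gives \eqref{gauss} for $t=1$, and a dilation gives it for all $t>0$.
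\end{proof}

\section{The energy of the $N+1$ system: Proof of Theorem \ref{thm polaron}}\label{sec polaron}

\begin{proof}[Proof of Theorem \ref{thm polaron}]
Take $\lambda=E_B$ in \eqref{def Phi}. By Proposition \ref{prop gauss} the integrand is non-negative for every $t>0$. Hence $E(N,1)\geq-E_B$ by \eqref{criterion}.

For the opposite inequality, let $0<\lambda<E_B$. Fix a normalized charge $\xi$ whose Fourier transform is smooth and compactly supported, and set $\hat\xi_r:=r^{-dN/2}\hat\xi(\cdot/r)$. We insert $\xi_r$ into \eqref{Phi explicit} and let $r\to0$. The first integral tends to $\ell(\lambda)-\ell(E_B)<0$. The second is $O(r^d)$, because its denominator is at least $\lambda$ and all $N+1$ integration variables are of size $O(r)$. So $\Phi_\lambda(\xi_r)<0$ for small $r$. The non-zero function $\psi=(H_0+\lambda)^{-1}B^*\xi_r$ then satisfies $F(\psi)<-\lambda\|\psi\|^2$. Letting $\lambda\uparrow E_B$ completes the proof.
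\end{proof}

\section{Several impurities: Proof of Theorem \ref{thm mixture}}\label{sec mixture}
In this section $\alpha=1$, so that $\rho_t=(8\pi t)^{-d/2}$. We fix $\mu_1,\mu_2>0$ and put
\[
\lambda:=N\mu_1+M\mu_2,\qquad K_i:=\dG(-\Delta+\mu_i).
\]
Then $H_0+\lambda=K_1\otimes1+1\otimes K_2$ on $\mH_{N,M}$. For $\vare>0$ let $f_x:=p_{\vare/2}(\cdot-x)$ and
\[
(B_\vare\Psi)(x):=a(f_x)b(f_x)\Psi .
\]
Since $\int|f_x\ra\la f_x|\,dx=e^{\vare\Delta}$, we have $\|B_\vare\|^2\leq M\|f_0\|^2$. Finally we set
\begin{align}\label{def G}
G_i:=\frac1{(2\pi)^d}\int\frac{e^{-2\vare|k|^2}}{|k|^2+\mu_i}\,dk=2\int_0^\infty\rho_{t+\vare}\,e^{-2\mu_it}\,dt .
\end{align}

\begin{lemma}[Positivity at unequal chemical potentials]\label{lem trace norm}
On $\mH_{N,M}$ we have, in the sense of forms,
\[
B_\vare^*B_\vare\leq\tfrac12\sqrt{G_1G_2}\,(H_0+\lambda).
\]
\end{lemma}

\begin{proof}
By density it suffices to consider wave functions all of whose one-particle momenta lie in a ball $\{|k|\leq R\}$. We therefore replace $\fh$ by the corresponding subspace and $f_x$ by its projection onto that subspace. Then
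\[
L:=\frac2{\sqrt{G_1G_2}}\int a^*(f_x)a(f_x)\otimes b^*(f_x)b(f_x)\,dx-K_1\otimes1-1\otimes K_2
\]
is bounded and self-adjoint, and we must show that $L\leq0$.

Following Lieb \cite{Lieb}, we regard $\Psi\in\mH_{N,M}$ as a matrix with one index for each species. Let $\|\Psi\|_1$ be its trace norm, that is, the sum of its Schmidt coefficients. This norm dominates the Hilbert norm, and $\|u\otimes u'\|_1=\|u\|\|u'\|$. The Fourier multipliers
\[
w_i(k):=e^{-\vare|k|^2/2}\big(|k|^2+\mu_i\big)^{-1/2}
\]
are bounded and boundedly invertible on $\{|k|\leq R\}$. Put $W:=\Gamma(w_1)\otimes\Gamma(w_2)$ and $\tilde L:=WLW^{-1}$. This conjugation leaves $K_1$ and $K_2$ unchanged, and it turns $a^*(f_x)a(f_x)$ into
\[
A_x:=a^*(w_1f_x)\,a(w_1^{-1}f_x).
\]
We have $\|w_1f_x\|^2\leq G_1$ and $\int|w_1^{-1}f_x\ra\la w_1^{-1}f_x|\,dx=-\Delta+\mu_1$. Since the creation operator is fermionic, its norm is at most $\|w_1f_x\|$, and so
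\[
\int\|A_xu\|^2dx\leq G_1\la u,K_1u\ra .
\]
The same holds for the second species.

Let $u,u'$ be unit vectors, and put $\kappa_1:=\la u,K_1u\ra$ and $\kappa_2:=\la u',K_2u'\ra$. For $0<\tau\leq1$, the triangle inequality and the Cauchy--Schwarz inequality in $x$ give
\begin{align*}
\big\|(1+\tau\tilde L)(u\otimes u')\big\|_1&\leq\|(1-\tau K_1)u\|\,\|(1-\tau K_2)u'\|+2\tau\sqrt{\kappa_1\kappa_2}+C\tau^2\\
&\leq1-\tau\big(\sqrt{\kappa_1}-\sqrt{\kappa_2}\big)^2+C'\tau^2\leq1+C'\tau^2 ,
\end{align*}
with constants that do not depend on $u$, $u'$ or $\tau$. By the Schmidt decomposition, $1+\tau\tilde L$ has norm at most $1+C'\tau^2$ on the trace class. Hence $e^{t\tilde L}=\lim_{n\to\infty}(1+t\tilde L/n)^n$ is a contraction there for every $t\geq0$.

It follows that $\sup_{t\geq0}\|e^{tL}\Psi\|<\infty$ for every $\Psi$ of finite rank. Such vectors are dense and $L$ is self-adjoint, so the spectral theorem yields $L\leq0$.
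\end{proof}

\begin{lemma}[Removal of the cut-off]\label{lem cutoff}
For every regular charge $\xi$,
\[
\Phi_\lambda(\xi)\geq\Big(\frac{\ell(2\mu_1)+\ell(2\mu_2)}2-\ell(E_B)\Big)\|\xi\|^2 .
\]
\end{lemma}

\begin{proof}
Lemma \ref{lem trace norm} bounds the norm of $B_\vare(H_0+\lambda)^{-1/2}$ and hence that of its adjoint:
\[
\big\|(H_0+\lambda)^{-1/2}B_\vare^*\big\|^2\leq\tfrac12\sqrt{G_1G_2}\leq\tfrac14(G_1+G_2).
\]
By \eqref{def B} we have $e^{-\vare H_0/2}B^*\xi=B_\vare^*\xi_\vare$, where $\xi_\vare(x):=e^{-\vare H_0/2}\xi(x)$ satisfies $\|\xi_\vare\|\leq\|\xi\|$. Using \eqref{def G}, we get
\begin{align*}
\int_\vare^\infty e^{-t\lambda}\big\|e^{-tH_0/2}B^*\xi\big\|^2dt&=e^{-\vare\lambda}\big\|(H_0+\lambda)^{-1/2}B_\vare^*\xi_\vare\big\|^2\\
&\leq\big(1+O(\vare)\big)\|\xi\|^2\int_\vare^\infty\rho_t\,\frac{e^{-2\mu_1t}+e^{-2\mu_2t}}2\,dt .
\end{align*}
The last integral is $O(\vare^{-1/2})$, so the error term vanishes as $\vare\to0$. We insert this bound into \eqref{def Phi} and use
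\[
\int_0^\infty\rho_t\big(e^{-tE}-e^{-tE'}\big)\,dt=\ell(E')-\ell(E),\qquad E,E'>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm mixture}]
By Lemma \ref{lem cutoff} and \eqref{criterion}, we have $E(N,M)\geq-(N\mu_1+M\mu_2)$ whenever
\[
\sqrt{\mu_1}+\sqrt{\mu_2}=\sqrt{2E_B}\quad(d=3),\qquad4\mu_1\mu_2=E_B^2\quad(d=2).
\]
It remains to minimize $N\mu_1+M\mu_2$ on these curves. For $d=3$ we take
\[
\mu_1=\frac{2M^2E_B}{(N+M)^2},\qquad\mu_2=\frac{2N^2E_B}{(N+M)^2},
\]
which gives $N\mu_1+M\mu_2=2NME_B/(N+M)$. For $d=2$ we take $\mu_1=\frac12E_B\sqrt{M/N}$ and $\mu_2=\frac12E_B\sqrt{N/M}$, which gives $N\mu_1+M\mu_2=\sqrt{NM}\,E_B$.
\end{proof}

\end{document}
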